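# Exact metal-insulator boundaries in two-dimensional C₆₀ polymers

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study Harigaya's tight-binding model of the rectangular and triangular C₆₀ polymers analytically, as a function of the conjugation parameter $a$. For a fixed bond alternation $r$, we determine the complete phase diagram of the rectangular polymer. It has a reentrant insulator if and only if $r$ exceeds an explicit algebraic number, $r_c=1.1672\ldots$. The triangular polymer, in which no reentrance had been found, is reentrant for every $r\ge3/2$ and not for $r\le5/4$. For an arbitrary symmetric relaxation of the rectangular lattice, the band edges lie at four symmetry points, and the mirror-odd bands are exactly one-dimensional. A uniform metal in which such a band crosses the Fermi level is therefore unstable at every electron-phonon coupling.

## 1. Introduction

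Under high pressure, C₆₀ molecules join by [2+2] cycloaddition into rectangular and triangular layers [1,2]. First-principles calculations find both to be semiconductors [3]. Harigaya [4] asked what happens when conjugation through the four-membered rings is strengthened, and introduced a Su-Schrieffer-Heeger (SSH) model with a conjugation parameter $a$. His calculations at several values of $a$ gave an insulator-metal-insulator sequence in the rectangular polymer, as in the linear one [5]. The triangular polymer showed only an insulator-metal transition, and he suggested geometry as the reason.

These results, reviewed in [6], are numerical and use one set of couplings. We know of no later work that gives the phase boundaries, a criterion for reentrance, or a test of the stability of the metal.

In this paper we address these three questions. Theorems 1, 2 and 4 concern a lattice with fixed bond alternation. They show that both polymers can be reentrant, and that the geometry sets how much alternation is needed. Theorem 3 holds for arbitrary symmetric bond lengths, so it applies to the self-consistent solutions of [4].

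We use several established ideas. The levels of the isolated molecule are known exactly [7,8], and the basis of bond orbitals comes from the theory of leapfrog fullerenes [9]. We treat the rings by the finite-rank method of Koster and Slater [10]. The obstruction between the two insulators is the Woodward-Hoffmann rule [11], whose topological form was discussed by Muechler [12]. The instability is that of Peierls [13]. Band edges of periodic graphs need not lie at symmetry points [14], so we control the whole Brillouin zone.

Section 2 defines the model, section 3 gives the results and proofs, and section 4 is a summary. All decimals are direct evaluations of the displayed formulas.

## 2. Model

The Hamiltonian of [4] is

$$H=-\sum_{b=\langle ij\rangle,\sigma}\omega_b\,(t-\alpha y_b)\,(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\frac K2\sum_b y_b^2 .\tag{1}$$

A ring consists of two parallel double bonds of neighboring molecules, which we call contact bonds, and two intermolecular bonds. The weight $\omega_b$ is $1-a$ on contact bonds, $a$ on intermolecular bonds and 1 elsewhere, with $0\le a\le1$. There are 60 electrons per molecule.

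- In the rectangular polymer (symmetry $D_{2h}$, layer in the $xy$ plane), two contact bonds are centered on the $x$ axis and parallel to $y$. Two more are centered on the $y$ axis and parallel to $z$.
- In the triangular polymer ($D_{3d}$), the six contact bonds are centered on the equator of a threefold axis.

By the *rigid lattice* we mean that $t-\alpha y_b$ equals $t_1$ on pentagon bonds and $rt_1$ on all other bonds, with $r\ge1$. The case $\alpha=0$ is $r=1$. The isolated molecule of [4], with its mean bond length fixed, has $r=1.136$; this reproduces the gap of 1.904 eV quoted there.

We write the electronic Hamiltonian as $-t_1W$, so the 30 *largest* eigenvalues of the Bloch matrix $W(k)$ are occupied. Let $N(k,E)$ be the number of eigenvalues above $E$. The polymer is an insulator if some $E$ outside the spectrum has $N(k,E)=30$ for all $k$. Otherwise we call it a metal.

## 3. Analytical results

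### 3.1. Reduction to the isolated molecule

Each double bond carries a bonding orbital $b$ and an antibonding orbital $\bar b$. The molecule has $W_0=P+r(\Pi_+-\Pi_-)$. Here $P$ is the adjacency matrix of the twelve pentagons, and $\Pi_\pm$ project on the two kinds of orbital. Put

$$\varphi=\tfrac{1+\sqrt5}2,\qquad \xi=r-E,\qquad \zeta=r+E-1,\qquad G=(E-W_0)^{-1}.$$

Table 1 gives the block of $P$ in each icosahedral representation. It is obtained from two facts.

First, the double bonds correspond to the edges of a dodecahedron, and $\Pi_+P\Pi_+$ is half the adjacency matrix of its line graph. This gives $P_{++}$.

Second, $P$ has the eigenvalue 2 in $A_g,T_{1u},T_{2u},H_g$. It has $\varphi^{-1}$ in $T_{1g},T_{1u}$, and $-\varphi$ in $T_{2g},T_{2u}$. It has both $\varphi^{-1}$ and $-\varphi$ in each of $G_g,G_u,H_g,H_u$. The characteristic polynomial of each block then fixes $P_{--}$ and the squared couplings $c^2$.

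**Table 1.** Blocks of $P$. The quantity $\beta$ is the trace of $-G$ over the bonding part of the block, and $\gamma$ is the antibonding element of $G$.

| | $P_{++}$ | $P_{--}$ | $c^2$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|
| $A_g$ | 2 | | | $1/(\xi+2)$ | |
| $T_{1g}$ | | $\varphi^{-1}$ | | | $1/(\zeta+\varphi^{-2})$ |
| $T_{2g}$ | | $-\varphi$ | | | $1/(\zeta+\varphi^{2})$ |
| $T_{1u}$ | $\varphi$ | 1 | $\varphi^{-2}$ | $\zeta/d_1$ | $(\xi+\varphi)/d_1$ |
| $T_{2u}$ | $-\varphi^{-1}$ | 1 | $\varphi^2$ | $\zeta/d_2$ | $(\xi-\varphi^{-1})/d_2$ |
| $G_u$ | $1/2$ | $-3/2$ | $1/4$ | $(\zeta+\frac52)/d_3$ | $(\xi+\frac12)/d_3$ |
| $H_u$ | $-1$ | 0 | 1 | $(\zeta+1)/d_4$ | $(\xi-1)/d_4$ |
| $G_g$ | $-1/2$ | $-1/2$ | $5/4$ | $(\zeta+\frac32)/d_5$ | $(\xi-\frac12)/d_5$ |
| $H_g$ | $1,-1$ | 1 | $\frac12,\frac32$ | $2(1+\xi\zeta)/d_6$ | $(\xi^2-1)/d_6$ |

The denominators are

$$\begin{aligned}
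d_1&=(\xi+\varphi)\zeta+\varphi^{-2},& d_2&=(\xi-\varphi^{-1})\zeta+\varphi^2,\\
d_3&=(\xi+\tfrac12)(\zeta+\tfrac52)+\tfrac14,& d_4&=(\xi-1)(\zeta+1)+1,\\
d_5&=(\xi-\tfrac12)(\zeta+\tfrac32)+\tfrac54,& d_6&=(\xi^2-1)\zeta+2\xi+1 .
\end{aligned}$$

The molecular gap is an interval $I=(E_L,E_H)$ containing 0. Its ends are the threefold $T_{1u}$ level $E_L$ and the fivefold $H_u$ level $E_H$. A point with $\xi,\zeta>0$ and all $d_i>0$ lies in $I$, because the antibonding block of $E-W_0$ is then positive and its Schur complement is negative.

On $I$ we have $dG/dE=-G^2$. Thus expectation values of $-G$ increase strictly with $E$, and those of $G$ decrease. Likewise, $G$ increases with $\xi$ and decreases with $\zeta$ separately.

Consider a ring with contact bonds $\langle1,2\rangle$ and $\langle1',2'\rangle$. It changes $W$ by

$$\lambda\,(mm^\dagger-pp^\dagger),\qquad \lambda=2ar,$$

where $p$ and $m$ have amplitudes $\frac12(1,1,-1,-1)$ and $\frac12(1,-1,1,-1)$ on the atoms $1,2,1',2'$. Let $j$ label the $n$ antipodal pairs of contact bonds ($n=2$ or 3), and let $k_j$ be the Bloch phase along the $j$th ring direction. Up to phases,

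$$p_j=\cos\tfrac{k_j}2\,b_j^u-i\sin\tfrac{k_j}2\,b_j^g,\qquad 
m_j=\cos\tfrac{k_j}2\,\bar b_j^u-i\sin\tfrac{k_j}2\,\bar b_j^g .\tag{2}$$

The superscripts $g,u$ denote the normalized even and odd combinations under inversion. Write $\mu=1/\lambda$.

**Lemma 1.** For $E\in I$, define

$$\mathcal M(k,E)=\begin{pmatrix}G_{pp}+\mu&G_{pm}\\G_{mp}&G_{mm}-\mu\end{pmatrix}.$$

Then $E$ is an eigenvalue of $W(k)$ exactly when $\mathcal M$ is singular, and

$$N(k,E)=30+n_+(\mathcal M)-n,\tag{3}$$

where $n_+$ counts positive eigenvalues. In particular, $E$ lies in the gap if, for all $k$, the eigenvalues of $-G_{pp}$ and $G_{mm}$ are all below $\mu$, or are all above $\mu$.

*Proof.* Write $W=W_0+USU^\dagger$, where the columns of $U$ are the $p_j$ and $m_j$, and $S$ is diagonal with entries $\mp\lambda$. The two Schur complements of

$$\begin{pmatrix}W_0-E&U\\U^\dagger&-S^{-1}\end{pmatrix}$$

are $W-E$ and $U^\dagger GU-S^{-1}=\mathcal M$. Additivity of inertia gives the first two claims. Under either final condition, one diagonal block of $\mathcal M$ is positive definite and the other negative definite. Then $\mathcal M$ is nonsingular and $n_+=n$. ∎

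The same count holds within each symmetry sector.

### 3.2. The rectangular polymer

Define

$$\begin{aligned}
f_1&=\tfrac1{15}(3\beta_{T_{1u}}+3\beta_{T_{2u}}+4\beta_{G_u}+5\beta_{H_u}),\\
f_2&=\tfrac13(2F+f_3),\qquad f_3=\tfrac12\beta_{H_g},\qquad F=\tfrac15(\beta_{A_g}+4\beta_{G_g}),\\
f_4&=\tfrac1{15}(3\gamma_{T_{1u}}+3\gamma_{T_{2u}}+4\gamma_{G_u}+5\gamma_{H_u}),\\
f_5&=\tfrac1{15}(3\gamma_{T_{1g}}+3\gamma_{T_{2g}}+4\gamma_{G_g}+5\gamma_{H_g}).
\end{aligned}\tag{4}$$

All 15 antipodal pairs of double bonds are equivalent. Hence $f_1$ is the expectation of $-G$ in $b^u$, and $f_4,f_5$ are those of $G$ in $\bar b^u,\bar b^g$.

The 15 pairs form five equivalent frames of three perpendicular axes. The five frame sums of $b^g$ span $A_g+G_g$, and their complement is $2H_g$. On the three $b^g$ of one frame, $-G$ therefore has eigenvalues $F,f_3,f_3$. On two of them it has eigenvalues $f_2,f_3$.

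The remaining contact orbitals $b_x^u,b_y^u$, and likewise the four $\bar b$, belong to distinct representations of $D_{2h}$. So $-G$ has eigenvalues $f_1,f_1,f_2,f_3$ on the bonding contact orbitals, and $G$ has eigenvalues $f_4,f_4,f_5,f_5$ on the antibonding ones.

**Theorem 1.** For the rigid rectangular polymer, put

$$\frac1{2ra_1}=\mu_1=\min_{E\in I}\max_j f_j(E),\qquad \frac1{2ra_2}=\mu_2=\max_{E\in I}\min_jf_j(E).$$

Then $a_1<a_2$, and the polymer is

- insulator I for $a<a_1$,
- a metal for $a_1\le a\le a_2$,
- insulator II for $a>a_2$.

The gap is exactly the set of $E\in I$ where the five numbers $f_j(E)-\mu$ are all negative (I) or all positive (II). The number of occupied bands that are odd under $z\to-z$ is 13 in I and 14 in II.

*Proof.* If the five numbers have a common sign, $E$ is in the gap by Lemma 1.

Conversely, let $E$ lie in the gap. The perturbation has two positive and two negative eigenvalues. Hence $N\ge31$ below $E_L$ and $N\le27$ above $E_H$, and so $E\in I$. We use three consequences of symmetry.

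1. At $k=(\pi,\pi)$, the eigenvalues of $\mathcal M$ are $\mu-f_2$, $\mu-f_3$, $f_5-\mu$, $f_5-\mu$. Exactly two must be positive. So $f_2,f_3,f_5$ lie on the same side of $\mu$.
2. The vector $m_y$ is the only one of the four that is odd in $z$. Its entry, $f_4\cos^2\frac{k_y}2+f_5\sin^2\frac{k_y}2-\mu$, cannot vanish. So $f_4$ lies on that side too.
3. On the line $k_y=0$, the mirrors decouple $p_x$. Its entry, $\mu-f_1\cos^2\frac{k_x}2-\frac12(f_2+f_3)\sin^2\frac{k_x}2$, cannot vanish. So $f_1$ lies on that side too.

This proves the description of the gap and the phase diagram.

The mirror $z\to-z$ fixes four double bonds and exchanges the other 26 in pairs. The molecule thus has 13 occupied odd states. By (3), one more is occupied exactly when the entry of $m_y$ is positive.

Finally, $f_1,f_2,f_3$ increase with $E$, while $f_4,f_5$ decrease. Hence $\mu_1\ge\mu_2$, with equality only if all five coincide at one energy. Table 1 gives

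$$f_2-f_3=\frac{4r(1-E)}{(\xi+2)d_5d_6},$$

so that energy would be $E=1$. There $f_3=1/(r-1)$, and each $\gamma$ entering $f_5$ is smaller than this. So $\mu_1>\mu_2$. ∎

The reentrant phase is present when $a_2<1$. This condition can be solved in closed form.

**Theorem 2.** Let $\zeta_c=0.30729\ldots$ be the root in $(0,1)$ of

$$q(\zeta)=-1+3\zeta+3\zeta^3-\zeta^4,$$

so that $\zeta_c+\zeta_c^{-1}=(3+\sqrt{17})/2$. Put

$$r_c=\frac{(1-\zeta_c)(1+3\zeta_c+\zeta_c^2)}{2(1-\zeta_c-\zeta_c^2)}=1.1672\ldots$$

As $a$ runs from 0 to 1, the rigid rectangular polymer follows the sequence insulator-metal-insulator if $r>r_c$. It follows the sequence insulator-metal if $1\le r\le r_c$.

*Proof.* Set $a=1$, so that $1/\mu=2r=\xi+\zeta+1$. The equation $f_3=\mu$ reduces to

$$\xi=2\zeta/s,\qquad s=1-\zeta-\zeta^2 .$$

Put $\tau=1+3\zeta+\zeta^2$ and $\rho=1+\zeta-\zeta^2$. On this curve $2r=(1-\zeta)\tau/s$, which increases from 1 to $\infty$ on $0<\zeta<\varphi^{-1}$. The denominators factor:

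$$d_1d_2=\frac{(1-\zeta)^2\tau\rho}{s^2},\qquad d_3=\frac{(3-\zeta)\tau}{2s},\qquad d_4=\frac{\zeta\tau}s,$$

$$d_5=\frac{(1+\zeta)\tau}{2s},\qquad d_6=\frac{(1-\zeta)(1-\zeta+\zeta^2)\tau}{s^2}.$$

All are positive, so the curve lies in $I$. We also have

$$\beta_{T_{1u}}+\beta_{T_{2u}}=\frac{\zeta(3+\zeta+\zeta^2)}{2r\rho},\qquad 
\gamma_{T_{1u}}+\gamma_{T_{2u}}=\frac{4-2\zeta^2+6\zeta^3+2\zeta^4}{(1-\zeta)\tau\rho}.$$

Substitution in (4) gives

$$2rf_1-1=\frac{s(1-\zeta^2)}{\zeta(3-\zeta)\rho},\qquad 2rf_2-1=\frac s{1+\zeta},$$

$$2rf_4-1=\frac{q+\zeta^2(3-4\zeta+4\zeta^2-\zeta^3)}{s\zeta(3-\zeta)\rho},\qquad 2rf_5-1=\frac q{s(1+\zeta^3)}.$$

The polynomial $q$ increases on $(0,1)$. If $q>0$, all four expressions are positive. A small increase of $E$ then makes all five $f_j$ exceed $\mu$, so $a_2<1$. If $q\le0$, then $f_3>\mu$ requires a larger $E$, where $f_5<\mu$. So $a_2\ge1$.

It remains to check that $a_1<1$ for $r\le r_c$. At $E=0.1$ we have $0.9\le\xi\le1.07$ and $0.1\le\zeta\le0.27$. Monotonicity in $(\xi,\zeta)$ gives $f_1\ge f_1(1.07,0.1)>0.53$ and $f_4\ge f_4(0.9,0.27)>0.54$. Hence $\mu_1>1/2\ge1/(2r)$. ∎

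At any $E$, the number $\mu_1$ lies between $\max(f_1,f_2,f_3)$ and $\max(f_4,f_5)$. The number $\mu_2$ lies between the corresponding minima. Each row of Table 2 therefore encloses a critical point.

**Table 2.** Critical points of the rectangular polymer.

| $r$ | $E$ | $f_1$ | $f_2$ | $f_3$ | $f_4$ | $f_5$ | enclosure |
|---|---|---|---|---|---|---|---|
| 1 | .152 | .7020 | .6714 | .4255 | .7016 | .4623 | $.712<a_1<.713$ |
| 1.136 | .113 | .6362 | .6118 | .4104 | .6369 | .4562 | $.691<a_1<.692$ |
| 1.136 | .146 | .6729 | .6356 | .4301 | .5811 | .4295 | $1.023<a_2<1.025$ |
| 1.2 | .098 | .6113 | .5896 | .4065 | .6115 | .4534 | $.681<a_1<.682$ |
| 1.2 | .134 | .6463 | .6132 | .4268 | .5616 | .4274 | $.974<a_2<.977$ |

Any expectation value $f$ of $\pm G$ in a unit vector satisfies

$$f^2\le|df/dE|\le{\rm dist}(E,{\rm spec}\,W_0)^{-2},\tag{5}$$

and the distance exceeds 0.28 in these rows. It follows that $a_1$ is fixed here by $f_1=f_4$, so the gap closes at $\Gamma$. Similarly $a_2$ is fixed by $f_3=f_5$, so it reopens at the zone corner. This agrees with the direct gaps reported in [4].

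Since $1.136<r_c$, the alternation of the free molecule alone does not produce the reentrance seen in [4]. A small change of the rings suffices, as we now show.

Let the contact and intermolecular hoppings be $w$ and $v$, with $\kappa=w+v-r>0$. The ring perturbation becomes

$$\lambda(mm^\dagger-pp^\dagger)+\kappa(p'p'^\dagger-m'm'^\dagger),\qquad\lambda=r+v-w,$$

where $p',m'$ are the other bonding and antibonding combinations. In Lemma 1, the new vectors add diagonal terms $-1/\kappa$ to the bonding block and $+1/\kappa$ to the antibonding block. If all $f_j>1/\lambda$, these blocks remain negative and positive definite, and insulator II persists.

By the third row of Table 2, this happens for $r=1.136$, $w=0$ and every $v\ge1.2$. Intermolecular bonds 6% stronger than the other double bonds are thus enough.

### 3.3. Relaxed lattices

We now drop the assumption of a rigid lattice.

**Theorem 3.** Let the bond variables of the rectangular polymer have the period of one molecule and $D_{2h}$ symmetry, and be otherwise arbitrary.

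(i) The bands that are odd in $z$ do not depend on $k_x$.

(ii) Each edge of a spectral gap is attained at a point with $k_x,k_y\in\{0,\pi\}$.

(iii) Suppose that a dispersive odd band crosses the Fermi level at $k_y=k_F$, with $0<k_F<\pi$. Then, for every $\alpha\ne0$ and $K>0$, arbitrarily small modulations of wave vector $(0,2k_F)$ lower the adiabatic energy of (1). They preserve the mean bond length.

*Proof.* (i) The atoms of the $x$ rings lie in the plane $z=0$, where odd states vanish.

(ii) The two intermolecular bonds of a $y$ ring are exchanged by $z\to-z$. In each $z$ sector they reduce to a single bond. So $\det(E-W)$ in that sector contains only the powers $e^{\pm ik_y}$ and 1. It is even in $k_y$ by the $y$ mirror, and hence affine in $\cos k_y$.

For $E$ in the gap, this determinant has a fixed sign over the zone. At a gap edge it therefore does not change sign, but in some sector it vanishes at some $k$. Being affine, it also vanishes at $k_y=0$ or $\pi$.

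On those lines the $y$ mirror is a symmetry, and the $x$ ring reduces to at most one bond in each of its sectors. The same argument then applies to $k_x$.

(iii) Write $k$ for $k_y$. Choose the band $\epsilon(k)$ and its eigenvector $\psi_k$ analytic near $k_F$, with $\psi_{-k}=\psi_k^*$. By the proof of (ii), $R(\epsilon(k))=\cos k$ for a rational function $R$. Hence $\epsilon'(k_F)\ne0$.

Let $i,j$ be the ends of the single intermolecular bond in the odd sector. The velocity is proportional to ${\rm Im}[e^{ik}\psi_k^*(i)\psi_k(j)]$, so $\psi_{k_F}(i)\psi_{k_F}(j)\ne0$.

Add $\delta\cos(2k_Fl)$ to $y_b$ on both intermolecular bonds of every $y$ ring in row $l$. This perturbation has zero mean and no diagonal elements between Bloch states. Its element $\delta h(k)$ between $\psi_k$ and $\psi_{k-2k_F}$ has $h(k_F)$ proportional to $a\alpha\,\psi_{k_F}(i)\psi_{k_F}(j)$, which is nonzero. By (i), this holds for all $k_x$.

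Fix a small $\eta$. For $0<|k-k_F|<\eta$, exactly one of these two states is occupied. Their energies differ by $2\Delta(k)$, with $\Delta(k)=O(k-k_F)$. Form a trial state by replacing the occupied state with the lower eigenvector of the corresponding $2\times2$ block, leaving all other occupations unchanged. The energy per molecule falls by a positive constant times

$$\int_{k_F-\eta}^{k_F+\eta}\Big(\sqrt{\Delta^2+\delta^2|h|^2}-|\Delta|\Big)\,dk\ \ge\ c\,\delta^2\ln\frac1\delta,\qquad c>0,$$

for small $\delta$. The elastic cost is $O(\delta^2)$, since its linear term averages to zero. The variational principle gives the claim.

If $k_F$ is incommensurate, one uses the nearest allowed wave number on a finite periodic sample, and takes the thermodynamic limit at fixed $\delta$. ∎

On any continuous symmetric branch from insulator I to insulator II, the odd occupation must change from 13 to 14. An odd band must therefore pass through the Fermi level. Unless it happens to be exactly flat there, part (iii) applies. Such a branch of one-molecule solutions cannot be the ground state throughout. We do not claim that the modulation opens a full gap, because even bands may remain at the Fermi level.

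### 3.4. The triangular polymer

Each of the triples $b_j^u,b_j^g,\bar b_j^u,\bar b_j^g$ splits under the threefold rotation into a symmetric vector and a doublet. Denote the eigenvalues of $-G$ on the bonding triples by $u_A,u_E,g_A,g_E$. Denote those of $G$ on the antibonding triples by the same letters with bars. Then

$$\begin{aligned}
u_A&=\tfrac13(2\beta_{G_u}+\beta_{H_u}),& u_A+2u_E&=3f_1,\\
g_A&=\tfrac15\beta_{A_g}+\tfrac2{15}\beta_{G_g}+\frac{\zeta(2\xi+1)}{3d_6},& g_A+2g_E&=F+2f_3,\\
\bar u_A&=\tfrac15(\varphi^{-2}\gamma_{T_{1u}}+\varphi^2\gamma_{T_{2u}}+2\gamma_{G_u}),&\bar u_A+2\bar u_E&=3f_4,\\
\bar g_A&=\tfrac15(\varphi^{2}\gamma_{T_{1g}}+\varphi^{-2}\gamma_{T_{2g}}+2\gamma_{G_g}),&\bar g_A+2\bar g_E&=3f_5 .
\end{aligned}\tag{6}$$

The right column consists of traces. To derive the left column, note that the four symmetric vectors belong to $A_{1u},A_{1g},A_{2u},A_{2g}$ of $D_{3d}$. These occur only in the icosahedral representations shown, with $H_g$ giving the last term of $g_A$.

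Each contact atom shares its pentagon with exactly one other contact atom. That atom is a second neighbor, belongs to an adjacent contact bond, and lies on the same side of the equator. So the four vectors have $\langle P\rangle=0$, and $\langle P^2\rangle=1,3,3,1$ respectively. With normalization and Table 1, these moments fix the weights in $u_A$ and $\bar u_A$.

For $\bar g_A$, let $\theta$ be the angle between a contact bond and the threefold axis. The $T_{1u}$ weight in $\bar u_A$ is $\frac35\cos^2\theta$, and the $T_{1g}$ weight in $\bar g_A$ is $\frac35\sin^2\theta$. The latter is thus $\varphi^2/5$, and the moments fix the rest.

For $g_A$, the $A_g$ weight is $6/30$. The $A_g+G_g$ weight is $1/3$, since the six bonds lie in three frames, two in each. The moments then give the two $H_g$ amplitudes $1/\sqrt6$ and $1/\sqrt2$, with equal signs when both couplings are taken positive. Inverting the $H_g$ block gives the last term.

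Define

$$e_K=\tfrac14(u_A+3g_A),\qquad e_M=\tfrac13(2g_A+g_E),$$

and define $\bar e_K,\bar e_M$ in the same way.

**Lemma 2.** For every $k$, the eigenvalues of $-G_{pp}$ lie between the smallest and the largest of $u_A,u_E,g_E,e_K,e_M$. The same holds for $G_{mm}$ with the barred quantities.

*Proof.* By (2), the matrix is $CN_uC+SN_gS$. Here $C={\rm diag}(\cos\frac{k_j}2)$ and $S={\rm diag}(\sin\frac{k_j}2)$, and $N_u,N_g$ have eigenvalues $(u_A,u_E,u_E)$ and $(g_A,g_E,g_E)$. We may subtract a constant and change the overall sign. It thus suffices to show that the matrix is nonnegative when the five numbers are.

This is clear if $g_A\ge0$. Otherwise put $\varepsilon=-g_A>0$, so that $u_A\ge3\varepsilon$ and $g_E\ge2\varepsilon$. For a real vector $X$, let $Y=SX$, $\sigma=\sum Y_j$ and $T_j=\cot\frac{k_j}2$. The quadratic form is at least

$$\varepsilon\big[(T\cdot Y)^2+2|Y_\perp|^2-\sigma^2/3\big],\tag{7}$$

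where $\perp$ denotes the part orthogonal to $(1,1,1)$.

The three phases sum to a multiple of $2\pi$, so $\sum_{i<j}T_iT_j=1$. In terms of the mean $T_0$ of the $T_j$, this reads $3T_0^2=1+|T_\perp|^2/2$. The Cauchy-Schwarz inequality gives

$$(T_0\sigma)^2=(T\cdot Y-T_\perp\cdot Y_\perp)^2\le3T_0^2\big[(T\cdot Y)^2+2|Y_\perp|^2\big].$$

Hence (7) is nonnegative. Points with $\sin\frac{k_j}2=0$ follow by continuity. ∎

**Theorem 4.** The rigid triangular polymer has the following properties.

(i) For every $r\ge3/2$, it is an insulator at $a=0$ and at $a=1$, and a metal at some intermediate $a$.

(ii) For $1\le r\le5/4$, every insulating state has the symmetry type of the isolated molecule. The second insulator of (i) does not occur.

(iii) For $r=1$ and $r=1.136$, it is an insulator exactly when $a<a_\triangle$, where $a_\triangle=0.540\ldots$ and $0.538\ldots$ respectively. The gap closes indirectly, between $\Gamma$ and $K$.

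*Proof.* We first classify the insulators. Take $E\in I$ in the gap. At $\Gamma$ and at $K=(\frac{2\pi}3,\frac{2\pi}3,\frac{2\pi}3)$, the symmetry contains $D_3$. The $p_j$ span $A_1$ and a doublet, and the $m_j$ span $A_2$ and a doublet.

Relative to the molecule, $o\in\{0,1\}$ occupied $A_1$ levels are lost, $i\in\{0,1\}$ $A_2$ levels are gained, and $e$ doublets are gained. Since $-o+i+2e=0$, we have $o=i$ and $e=0$.

A twofold rotation is a symmetry along the line $\Gamma K$, and the number of occupied states even under it is constant there. So $o$ is the same at both points. The four numbers $u_A,e_K,\bar u_A,\bar e_K$ are therefore all below $\mu$ (type I) or all above $\mu$ (type II). The two types have different numbers of even states, so the gap closes on any path between them.

By interlacing, the only way for a gap to miss $I$ is to have $E_L$ as its upper end. Just below $E_L$ the molecule has 33 levels above $E$, so each of the three $p_j$ must remove one. In the $A_1$ sector at $K$ this means $e_K>\mu$. The inequality persists just above $E_L$, where $\bar u_A$ diverges. Thus every insulator that is not of type I has

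$$e_K>\mu\quad\text{and}\quad\bar u_A>\mu\quad\text{at some }E\in I.\tag{8}$$

**Table 3.** Values of (6). Two energies in a row refer to the unbarred and the barred columns respectively.

| $r$ | $E$ | $u_A$ | $u_E$ | $g_A$ | $g_E$ | $\bar u_A$ | $\bar u_E$ | $\bar g_A$ | $\bar g_E$ |
|---|---|---|---|---|---|---|---|---|---|
| 1.51 | −.07, −.02 | .5695 | .4095 | .2598 | .4818 | .4092 | .6519 | .7499 | .3326 |
| 1.7 | −.20, .15 | .4812 | .3557 | .2482 | .4185 | .3370 | .4741 | .5600 | .2955 |
| 1 | .150 | .9248 | .5862 | .2413 | .6997 | .4375 | .8423 | 1.0885 | .1525 |
| 1.136 | .113 | .8178 | .5453 | .2566 | .6383 | .4094 | .7506 | .9531 | .2078 |

(i) Set $a=1$. In the first two rows of Table 3, all ten numbers of Lemma 2 exceed $\mu=0.3311$ and $0.2941$ respectively. By monotonicity and Lemma 1, there is a type II gap containing $[-0.07,-0.02]$ at $r=1.51$, and one containing $[-0.20,0.15]$ at $r=1.7$.

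At $a=1$ we have $W=P+rJ$, where $J$ is the adjacency matrix of a perfect matching. Each eigenvalue therefore moves by at most $|\delta r|$ when $r$ changes by $\delta r$. The gap stays open on $(1.485,1.535)$ and on $(1.525,1.875)$.

Since $-\varphi\le P\le2$, the 30th eigenvalue is at least $r-\varphi$ and the 31st is at most $2-r$. So the gap is also open for $r>1+\varphi/2=1.809\ldots$. These ranges overlap, and the type is II throughout. The type at $a=0$ is I.

(ii) We have $\mu\ge1/(2r)$. To exclude (8), it suffices to find one energy $E_0$ at which $2re_K<1$ and $2r\bar u_A<1$.

At fixed $E_0$, each term of $2re_K$ and $2r\bar u_A$ given by (6) has the form $r/d(r)$. In the ranges below, $d-rd'$ is positive for every term except the $T_{1u}$ term, for which it is negative. We evaluate that term at the left end of each range and the others at the right end. This gives the following upper bounds.

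| range of $r$ | $E_0$ | $2re_K$ | $2r\bar u_A$ |
|---|---|---|---|
| $[1,1.1]$ | .150 | .922 | .945 |
| $[1.1,1.2]$ | .130 | .989 | .972 |
| $[1.2,1.25]$ | .103 | .998 | .993 |

All are below 1, which proves (ii).

(iii) Let $\mu_\triangle$ be the common value of $u_A$ and $\bar e_K$ at their crossing. By (ii), an insulator requires $\mu>\mu_\triangle$.

The last two rows of Table 3 give $(u_A,\bar e_K)=(0.9248,0.9258)$ and $(0.8178,0.8172)$. By (5), the crossing lies within 0.001 of the tabulated energy, and over that distance every entry changes by less than 0.013. The other eight numbers of Lemma 2 are smaller by more than 0.06, so they remain below $\mu_\triangle$.

Lemmas 1 and 2 now show that $\mu>\mu_\triangle$ is also sufficient. Hence $a_\triangle=1/(2r\mu_\triangle)$, with $\mu_\triangle$ enclosed by the pairs above. The levels that meet are the $A_1$ level at $\Gamma$ and the $A_2$ level at $K$. ∎

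Part (iii) accounts for the indirect gap at $a=0.5$ and the metal at $a=1$ reported in [4].

## 4. Summary

We have reduced the metal-insulator transitions of the two-dimensional C₆₀ polymers to inequalities for the Green's function of one molecule. For the rigid rectangular polymer, the phase diagram is complete, and reentrance occurs exactly for $r>1.1672\ldots$. The triangular polymer also has a reentrant insulator, but needs a stronger alternation. In both polymers, the two insulators differ in the symmetry of their occupied states, which forces the gap to close between them. For relaxed rectangular lattices, a one-dimensional band that crosses the Fermi level makes the uniform metal unstable.

Two problems remain open. We have not solved the self-consistent equations for the bond lengths at the couplings of [4]. We have also left the reentrance of the triangular polymer undecided for $5/4<r<3/2$.
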